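# Shortest paths without rounding: a short proof of deterministic parallel and distributed (1+ε)-SSSP and transshipment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozhoň, Grunau, Haeupler, Zuzic and Li gave near-optimal deterministic parallel and distributed algorithms for (1+ε)-approximate shortest-path trees and transshipment in undirected graphs. We give a short proof of both of their main theorems, based on two new lemmas. The first boosts a crude dual solver to approximate complementary slackness on *every* edge, so each vertex may take any incoming flow arc as its tree edge. The second derandomizes shifted shortest-path clustering by local search over $O(\log n)$ numbers. The proof uses no flow rounding, Eulerian orientations, cycle covers or network decompositions.

## 1. Introduction

Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges and hop diameter $D$. As usual for these problems, edge lengths are nonnegative integers, demands are integers, and both are bounded by $n^{O(1)}$. We write $d$ for distance, and $\tilde O$ hides factors $\log^{O(1)}n$. A *step* is one round of sums or minima over the connected components of a subgraph (see Section 2).

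**Theorem 1.** For every $\varepsilon\in(0,1]$, each of the following can be computed deterministically in $\tilde O(\varepsilon^{-2})$ steps.

* **(a)** Given a source or a set of sources $S$, a spanning forest $F$ rooted at $S$ with $d_F(S,v)\le(1+\varepsilon)d(S,v)$ for all $v$.
* **(b)** Given a demand, a flow that routes it exactly and costs at most $1+\varepsilon$ times the optimum.

Consequently, both problems have deterministic algorithms with the following bounds.

* **PRAM:** $\tilde O(m\varepsilon^{-2})$ work and $\tilde O(\varepsilon^{-2})$ depth.
* **CONGEST:** $\tilde O(m\varepsilon^{-2})$ messages and $\tilde O((D+\sqrt n)\varepsilon^{-2})$ rounds. If $G$ has no $\tilde O(1)$-dense minor, $\tilde O(D\varepsilon^{-2})$ rounds suffice.

These two consequences are Theorems 1.1 and 1.2 of [RGHZL22]. Their Theorem 1.1 prints the depth as $\tilde O(1)$, suppressing $\varepsilon$. Their proof gives depth $\tilde O(\varepsilon^{-2})$, which is also how two of the authors quote the result in [GKZ25].

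### Previous work

Cohen [Coh00] obtained polylogarithmic depth with $m^{1+\rho}$ work for any constant $\rho>0$, and Elkin and Matar [EM21] made this deterministic. Li [Li20] and Andoni, Stein and Zhong [ASZ20] reached near-linear work with randomization. They used Sherman's method for boosting a crude transshipment solver [She17]; see also [BFKL21, Zuz23].

The deterministic theorem is due to [RGHZL22]. Grunau, Kyng and Zuzic [GKZ25] build on that construction and improve $\varepsilon^{-2}$ to $\varepsilon^{-1}$ by acceleration. Fox [Fox23] gives a simpler deterministic algorithm for transshipment in the sequential setting.

To my knowledge, the simplest existing proof of the parallel and distributed theorems is still the original one. It compares with ours as follows.

| Ingredient of [RGHZL22] | Here |
|---|---|
| Boosting | Lemma 2, with a stronger conclusion |
| Rounding a flow to a tree by Euler tours | Not needed |
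| Passing from average to per-vertex guarantees | Not needed |
| Distributed Eulerian orientation via cycle covers | Not needed |
| Oblivious routing from covers, trees and potentials | One telescoping sum (Lemma 5) |
| Deterministic neighborhood covers, from [REGH22] | Local search (Lemma 6) |

### What is new

Lemmas 2 and 6 are new, and so is the resulting proof. Theorem 1 is also slightly stronger than the original, whose step bound assumes an Eulerian-orientation oracle. In particular, the cycle-cover hypothesis can be deleted from the conditional universal-optimality theorem that ends Section 2 of [RGHZL22]. We do not optimize logarithmic factors, and we do not reprove the acceleration of [GKZ25].

Several ideas are borrowed.

* The induction over scales using an extra vertex comes from [RGHZL22]. Lemma 5 is a streamlined dual form of their routing; compare the cost approximators of [Fox23, GKZ25].
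* Lemma 2 combines gradient descent as in [She17, BFKL21] with the method of multipliers [Ber82] and approximate complementary slackness [GT90].
* The output of Corollary 4 resembles the "strongly approximate distances" of [RHMGZ23], which are obtained there from a given approximate shortest-path algorithm.
* Lemma 6 draws on shifted clustering [MPX13], the isolation lemma [MVV87], and the use of identifier bits in [RG20].

Apart from linear programming duality, we import only the general-purpose primitives listed in Section 2.

## 2. Preliminaries

### Steps

Each vertex and edge stores $\tilde O(1)$ bits. Vertices have distinct identifiers in $\{0,1\}^k$, where $k=O(\log n)$.

In a *step*, each edge reads the data of its endpoints, and vertices and edges perform $\tilde O(1)$ local computation. Some edges are marked. Each connected component of the marked subgraph then learns the sum or minimum of values supplied by its vertices and their incident edges. This is the Minor-Aggregation model [ZGYHS22, GZ22].

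We use the following standard deterministic facts.

1. On a PRAM, a step takes $\tilde O(m)$ work and $\tilde O(1)$ depth, by connectivity [SV82], sorting and prefix sums.
2. In CONGEST, a step reduces to $\tilde O(1)$ part-wise aggregations [HHW18, GZ22]. Each takes $\tilde O(m)$ messages and $\tilde O(p(D+q))$ rounds if $G$ has tree-restricted shortcuts with block parameter $p$ and congestion $q$ [HHW18, Theorem 1.2]. Every graph allows $p=1$ and $q=\sqrt n$. A graph whose minors have density at most $h$ allows $p=O(h)$ and $q=O(hD\log n)$ [GH21].
3. Contracting edges, or adding $O(1)$ arbitrarily connected vertices, costs a factor $\tilde O(1)$ in the number of steps. Computing a minimum spanning tree, rooting a tree and computing subtree sums each take $\tilde O(1)$ steps [GZ22].

By facts 1 and 2, it suffices to prove the step bound in Theorem 1. We may assume $\varepsilon\ge n^{-O(1)}$, since otherwise the budget allows an exact polynomial-time algorithm. We use real arithmetic until Section 7.

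### Flows and potentials

Until Section 6, all lengths are at least $1$. Parallel edges are allowed. Each edge gives two opposite *arcs*.

A *flow* $f$ is a nonnegative vector on the arcs. Its cost is $\sum_e\ell_ef_e$, and $(Bf)(v)$ denotes inflow minus outflow at $v$. A *potential* $\varphi$ is a real function on the vertices. Its *slope* on the arc $e=(u,v)$ is
$$\nabla_e\varphi=\frac{\varphi(v)-\varphi(u)}{\ell_e}.$$
Put $\operatorname{Lip}\varphi=\max_e\nabla_e\varphi=\max_e|\nabla_e\varphi|$. Then
$$\langle Bf,\varphi\rangle=\sum_e\ell_ef_e\nabla_e\varphi. \tag{1}$$

A *demand* $b$ is a vector on the vertices with sum zero. By duality, its optimal cost is the norm
$$\|b\|=\min\{\operatorname{cost}(f):Bf=b\}=\max\{\langle b,\varphi\rangle:\operatorname{Lip}\varphi\le1\}.$$

An **$\alpha$-oracle** takes a demand $\rho$ and returns a potential $\psi$ with $\operatorname{Lip}\psi\le1$ and $\langle\rho,\psi\rangle\ge\|\rho\|/\alpha$.

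## 3. From an oracle to a shortest-path tree

Fix a connected graph with $M\ge2$ arcs, an $\alpha$-oracle for it, and a demand $b\ne0$. Call a pair $(f,\varphi)$ **$\delta$-tight** if
$$\nabla_e\varphi\le1+\delta\ \text{ for every arc }e,\qquad \nabla_e\varphi\ge1-\delta\ \text{ whenever }f_e>0.$$

The next lemma halves the unrouted demand while losing only a little tightness. It adds flow to arcs that become too steep and removes flow from arcs that become too flat. The penalty is scaled to the *unrouted* demand, so the iteration count does not grow as that demand shrinks.

**Lemma 2.** Let $(f,\varphi_0)$ be $\delta$-tight with $\|b-Bf\|\le\sigma$, where $\sigma>0$, and let $0<\eta\le1-\delta$. With $O(\alpha^2\eta^{-2}\log^2M)$ oracle calls and steps, one can compute a $(\delta+\eta)$-tight pair $(f',\varphi)$ with $\|b-Bf'\|\le\sigma/2$.

*Proof.* Put $I=[1-\delta,1+\delta]$, $\beta=\lceil\eta^{-1}\ln(10M)\rceil$ and $\gamma=1/(40\alpha\beta^2)$. Define
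$$K(z)=\frac{\sigma}{M}\Big(\cosh\big(\beta\operatorname{dist}(z,I)\big)-1\Big),\qquad f^\varphi_e=\max\Big\{0,\ f_e+\frac{K'(\nabla_e\varphi)}{\ell_e}\Big\}.$$
The function $K$ is convex and continuously differentiable. Since $\cosh(\beta\eta)\ge5M$,
$$K(z)\le4\sigma\quad\Longrightarrow\quad|z-1|<\delta+\eta. \tag{2}$$

**Algorithm.** Start from $\varphi=\varphi_0$ and repeat:

1. Let $\rho=b-Bf^\varphi$, and let $\psi$ be the oracle's answer for $\rho$.
2. If $\langle\rho,\psi\rangle\le\sigma/(4\alpha)$, return $(f^\varphi,\varphi)$. Otherwise replace $\varphi$ by $\varphi+\gamma\psi$.

On return, $\|\rho\|\le\sigma/4$. It remains to prove tightness and to bound the number of iterations.

**The objective.** For each arc, let
$$K_e(z)=\int_1^z\max\{K'(y),-\ell_ef_e\}\,dy.$$
The integrand is nondecreasing and vanishes at $1$, so $K_e$ is convex and nonnegative. It has three further properties.

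* **(i)** $K_e(\nabla_e\varphi_0)=0$. Indeed, $K_e$ vanishes on $I$, and if $f_e=0$ it vanishes on all of $(-\infty,1+\delta]$.
* **(ii)** $K_e(z)=K(z)$ if $z\ge1$ or $K'(z)>-\ell_ef_e$. In either case the integrand equals $K'$ between $1$ and $z$.
* **(iii)** $K_e''\le\beta^2(K_e+\sigma/M)$ at all but finitely many points. This holds for $K$, and $K_e$ is linear outside the range in (ii).

Let
$$P(\varphi)=\sum_eK_e(\nabla_e\varphi),\qquad \Psi(\varphi)=P(\varphi)-\langle b-Bf,\varphi-\varphi_0\rangle.$$
We have $K_e'(\nabla_e\varphi)=\ell_e(f_e^\varphi-f_e)$. By (1), the gradient of $\Psi$ is therefore $-(b-Bf^\varphi)$. The set $\Omega=\{\varphi:\Psi(\varphi)\le0\}$ is convex, and it contains $\varphi_0$ by (i).

**Every point of $\Omega$ gives a tight pair.** Suppose first that $\varphi\in\Omega$ and $\operatorname{Lip}\varphi\le2$. Then $\operatorname{Lip}(\varphi-\varphi_0)\le4$, so $\langle b-Bf,\varphi-\varphi_0\rangle\le4\sigma$. Hence
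$$P(\varphi)\le4\sigma\qquad\text{and}\qquad\Psi(\varphi)\ge-4\sigma. \tag{3}$$
By (ii), every arc with $\nabla_e\varphi\ge1$ or $f^\varphi_e>0$ has $K(\nabla_e\varphi)\le4\sigma$. By (2), the pair $(f^\varphi,\varphi)$ is $(\delta+\eta)$-tight and $\operatorname{Lip}\varphi<2$.

Thus no point of $\Omega$ has $\operatorname{Lip}\varphi=2$. Since $\Omega$ is connected and $\operatorname{Lip}\varphi_0<2$, every point of $\Omega$ has $\operatorname{Lip}\varphi<2$. So tightness and (3) hold throughout $\Omega$.

**Progress.** Consider an update from $\varphi\in\Omega$, and put $\theta(x)=\Psi(\varphi+x\psi)$. Then $\theta'(0)<-\sigma/(4\alpha)$. As long as $\varphi+x\psi\in\Omega$, properties (iii) and (3) and the bound $|\nabla_e\psi|\le1$ give
$$\theta''\le\beta^2(P+\sigma)\le5\beta^2\sigma.$$
For such $x\le\gamma$ it follows that
$$\theta'(x)\le-\frac{\sigma}{4\alpha}+5\beta^2\sigma\gamma=-\frac{\sigma}{8\alpha}.$$
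So $\theta$ decreases and the segment never leaves $\Omega$. The update lowers $\Psi$ by at least $\sigma/(320\alpha^2\beta^2)$. By (3), there are at most $1280\alpha^2\beta^2$ updates. ∎

**Corollary 3.** Let $\delta,\zeta\in(0,\frac12]$ and $J=\lceil\log_2(\alpha/\zeta)\rceil$. A $\delta$-tight pair with $\|b-Bf\|\le\zeta\|b\|$ can be computed with $O(\alpha^2\delta^{-2}J^3\log^2M)$ oracle calls and steps.

*Proof.* The pair $(0,0)$ is $0$-tight. One oracle call gives $\sigma=\alpha\langle b,\psi\rangle$, which lies between $\|b\|$ and $\alpha\|b\|$. Apply Lemma 2 a total of $J$ times with $\eta=\delta/J$. ∎

**Corollary 4.** Suppose the lengths and $\alpha$ are polynomially bounded. Let $s$ be a vertex and $\delta\in(0,\frac12]$. With $\tilde O(\alpha^2\delta^{-2})$ oracle calls and steps, one can compute a spanning tree $T$ and a potential $\varphi$ such that $\operatorname{Lip}\varphi\le1+\delta$ and
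$$(1-\delta)\,d_T(s,v)\le\varphi(v)\le(1+\delta)\,d(s,v)\qquad\text{for every }v.$$

*Proof.* Let $b(v)=1$ for all $v\ne s$, with $s$ supplying the total. Since $\|b\|$ is polynomially bounded, Corollary 3 with $\zeta=n^{-O(1)}$ gives a $\delta$-tight pair with $\|b-Bf\|<1$. Shift $\varphi$ so that $\varphi(s)=0$.

The indicator of a single vertex has slopes at most $1$, so every entry of $b-Bf$ is less than $1$. Hence every $v\ne s$ has an incoming arc with positive flow. Let $v$ choose *any* such arc as its parent arc.

The potential strictly increases along the chosen arcs, so they form a spanning tree $T$ rooted at $s$. Their slopes are at least $1-\delta$, which gives the first inequality. The second follows from $\operatorname{Lip}\varphi\le1+\delta$. ∎

## 4. From partitions of unity to an oracle

Fix the parameters
$$L=300k^3,\qquad \tau=512\,k(k+1)L=O(\log^5n).$$

A *layer* is a pair of maps $c:V\to V$ and $w:V\to\mathbb R_{\ge0}$. For each $x\in V$ it has a *bump* with *center* $x$, namely the function $v\mapsto w(v)\mathbf 1[c(v)=x]$. The *variation* of a family of functions on an edge $uv$ is $\sum_g|g(u)-g(v)|$.

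An **$R$-partition** is the family of bumps of at most $k+1$ layers, subject to three conditions.

* The bumps sum to $1$ at every vertex.
* Each bump is supported within distance $R$ of its center.
* The variation on every edge $uv$ is at most $\tau\ell_{uv}/R$.

The indicators of single vertices form a $1$-partition, which we call $\mathcal P_0$.

For $a:V\to[R,2R]$, the *cone* $G_a$ is $G$ together with an apex $o$, joined to each $v$ by an edge of length $a(v)$. We call it an **$R$-cone**. In this section and the next, $d$ is distance in $G$.

**Lemma 5.** Let $i=O(\log n)$. Suppose we have $\mathcal P_0$ and a $2^j$-partition $\mathcal P_j$ for each $1\le j\le i$. Then every $2^i$-cone has a $6\tau(i+1)$-oracle that runs in $\tilde O(1)$ steps. So does $G$ itself, if all its distances are at most $2^i$.

*Proof.* For this proof only, let $\mathcal P_{i+1}$ consist of the constant function $1$.

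For $0\le j\le i$, form all products $gg'$ with $g\in\mathcal P_j$ and $g'\in\mathcal P_{j+1}$. Split each product into its restrictions to the connected components of its support in $G$. Call the resulting family $\mathcal Q_j$. Its members are nonnegative and sum to $1$.

Splitting does not change the variation on any edge, and
$$|g(u)g'(u)-g(v)g'(v)|\le|g(u)-g(v)|\,g'(u)+g(v)\,|g'(u)-g'(v)|.$$
Summing over $g$ and $g'$ shows that $\mathcal Q_j$ has variation at most $\frac32\tau\ell_{uv}/2^j$.

Given a demand $\rho$, define $\psi(o)=0$ and, on $V$,
$$\psi=\sum_{j=0}^i2^j\sum_{q\in\mathcal Q_j}\operatorname{sign}(\langle\rho,q\rangle)\,q .$$
This takes $O(1)$ steps for each $j$ and each pair of layers. To compute the inner products, mark the edges whose endpoints have positive weights and the same pair of centers, and sum over components.

On edges of $G$, the slopes of $\psi$ are at most $\frac32\tau(i+1)$. On apex edges they are at most $2$, because $|\psi|\le2^{i+1}$. Thus $\operatorname{Lip}\psi\le\frac32\tau(i+1)$.

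Let $\varphi^*$ be an optimal potential for $\rho$. Shift it to vanish at the apex, or at any vertex in the case of $G$ itself. Then $|\varphi^*|\le2^{i+1}$. For $g\in\mathcal P_j$ with $j\le i$, let $y_g$ be the value of $\varphi^*$ at the center of $g$. For $g\in\mathcal P_{i+1}$, let $y_g=0$. Each $\mathcal P_j$ sums to $1$, so on $V$ we have the telescoping identity
$$\varphi^*=\sum_{g\in\mathcal P_0}y_g\,g=\sum_{j=0}^i\ \sum_{g\in\mathcal P_j,\ g'\in\mathcal P_{j+1}}(y_g-y_{g'})\,gg'.$$

If $gg'\ne0$, then $|y_g-y_{g'}|\le3\cdot2^j$. For $j<i$, this is because the two centers are within distance $2^j+2^{j+1}$. For $j=i$, it follows from the bound on $|\varphi^*|$. Therefore
$$\|\rho\|=\langle\rho,\varphi^*\rangle\le3\sum_{j=0}^i2^j\sum_{q\in\mathcal Q_j}|\langle\rho,q\rangle|=3\langle\rho,\psi\rangle.$$
The oracle returns $\psi/(2\tau(i+1))$. ∎

## 5. From an oracle to the next partition

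**Lemma 6.** Let $1\le R\le n^{O(1)}$ and $\alpha=\tilde O(1)$. Given an $\alpha$-oracle for every $R$-cone, one can compute a $2R$-partition with $\tilde O(1)$ oracle calls and steps.

The quality $\tau$ of the output does not depend on $\alpha$. This is why losses do not accumulate from one scale to the next.

The idea is to shift each possible center by a linear function of its identifier. The shifted distance to a vertex is then concave in the $k$ coefficients. If two centers nearly tie for that vertex, this function has large curvature. Local search finds coefficients at which the average curvature is small.

*Proof.* Put $\xi=1/(32k)$ and $r=R/(2L)$. For $t\in\mathbb R^k$, define
$$C_v(x,t)=\langle t,\mathrm{id}(x)\rangle+\frac{d(x,v)}{r},\qquad F_v(t)=\min_{x\in V}C_v(x,t).$$
Each $F_v$ is concave, with $F_v(0)=0$ and $F_v(t)\ge-\|t\|_1$.

**Evaluating $F$.** For $t\in\mathbb Z^k$ with $\|t\|_1\le L$, the lengths
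$$a(x)=\tfrac32R+r\langle t,\mathrm{id}(x)\rangle$$
define an $R$-cone. In it, the distance from the apex to $v$ is $\frac32R+rF_v(t)$, which is at most $2R=4Lr$.

Apply Corollary 4 from the apex with $\delta=\xi/(16L)$. Both $\varphi(v)$ and $d_T(o,v)$ are then within $4\delta\cdot4Lr=\xi r$ of the true distance. Let $\tilde F_v(t)=(\varphi(v)-\frac32R)/r$. Let $c_t(v)$ be the first vertex after $o$ on the tree path to $v$, found by one step on $T-o$. For all vertices $v$ and all edges $uv$ of $G$,
$$|\tilde F_v(t)-F_v(t)|\le\xi,\qquad|\tilde F_u(t)-\tilde F_v(t)|\le2\ell_{uv}/r, \tag{4}$$
$$C_v(c_t(v),t)\le F_v(t)+\xi,\qquad d(c_t(v),v)\le R+\xi r\le2R. \tag{5}$$
Here (5) uses $a(c_t(v))+d(c_t(v),v)\le d_T(o,v)$.

**Local search.** Given a nonempty set $U\subseteq V$, let
$$\Phi(t)=\frac1{|U|}\sum_{v\in U}\tilde F_v(t)+\xi\|t\|_2^2.$$
Let $\mathbf e_1,\dots,\mathbf e_k$ be the unit vectors. Start at $t=0$. While some neighbor $t\pm\mathbf e_i$ lowers $\Phi$ by more than $\xi$, move there.

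We have $\Phi(0)\le\xi$ and
$$\Phi(t)\ge-\xi+\sum_i(\xi t_i^2-|t_i|)\ge-\xi-\frac{k}{4\xi}.$$
So there are at most $2+k/(4\xi^2)=2+256k^3$ moves. In particular, every point examined has $\|t\|_1\le L$.

Fix the final $t$, write $c=c_t$, and define the curvature
$$\kappa_v=\sum_{i=1}^k\big(2F_v(t)-F_v(t+\mathbf e_i)-F_v(t-\mathbf e_i)\big).$$
Each summand is nonnegative by concavity. Define $\tilde\kappa_v$ in the same way from $\tilde F$. By (4), $|\tilde\kappa_v-\kappa_v|\le4k\xi=\frac18$. Our layer is $(c,w)$, where
$$w(v)=\max\{0,\ \tfrac12-\tilde\kappa_v\}.$$

**At least half of $U$ has $w\ge\frac18$.** At termination,
$$2\Phi(t)-\Phi(t+\mathbf e_i)-\Phi(t-\mathbf e_i)\le2\xi\qquad\text{for each }i.$$
The quadratic term contributes $-2\xi$ to the left side. Summing over $i$ shows that the average of $\tilde\kappa_v$ over $U$ is at most $4k\xi=\frac18$.

The numbers $\tilde\kappa_v+\frac18$ are therefore nonnegative with average at most $\frac14$. By Markov's inequality, at least half of them are at most $\frac12$. For these vertices, $w(v)\ge\frac18$.

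**The layer has variation at most $8k\ell_{uv}/r$ on every edge $uv$.** If $c(u)=c(v)$, the variation is $|w(u)-w(v)|$. By (4), this is at most $4k\cdot2\ell_{uv}/r$.

Suppose instead that $c(u)\ne c(v)$. The two centers differ in some identifier bit $i$. Name them $x_0$ and $x_1$ according to that bit. Then
$$F_v(t+\mathbf e_i)\le C_v(x_0,t),\qquad F_v(t-\mathbf e_i)\le C_v(x_1,t)-1.$$
Keeping only the $i$-th summand of $\kappa_v$ gives
$$\kappa_v\ge1+2F_v(t)-C_v(c(v),t)-C_v(c(u),t).$$
Replacing $u$ by $v$ changes each of $C_u(x,t)$ and $F_u(t)$ by at most $\ell_{uv}/r$. So (5) gives
$$C_v(c(v),t)\le F_v(t)+\xi,\qquad C_v(c(u),t)\le F_v(t)+\xi+2\ell_{uv}/r.$$
Hence
$$\tilde\kappa_v\ge1-2\xi-\tfrac18-2\ell_{uv}/r\ge\tfrac12-2\ell_{uv}/r.$$
Thus $w(v)\le2\ell_{uv}/r$, and by symmetry the same holds for $w(u)$. The variation is $w(u)+w(v)\le4\ell_{uv}/r$.

**Covering and normalizing.** Start with $U=V$. Build a layer, remove from $U$ the vertices with $w\ge\frac18$, and repeat. Since $|V|\le2^k$, the set $U$ is empty after at most $k+1$ layers. Every vertex then has total weight at least $\frac18$. Divide its weights by that total.

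For nonzero nonnegative vectors $y$ and $y'$,
$$\left\|\frac{y}{\|y\|_1}-\frac{y'}{\|y'\|_1}\right\|_1\le\frac{2\|y-y'\|_1}{\|y\|_1}.$$
Apply this to the vectors of bump values at $u$ and $v$. The normalized family has variation at most
$$16\cdot(k+1)\cdot\frac{8k\,\ell_{uv}}r=\frac{\tau\ell_{uv}}{2R}.$$
By (5), it is a $2R$-partition. In total we applied Corollary 4 $O(k^5)$ times, each time with $\delta^{-1}=O(k^4)$. ∎

## 6. Proof of Theorem 1

For a source set $S$, add a source $s$ joined to $S$ by edges of length zero, and delete it at the end. Contract all zero-length edges and discard loops, obtaining a graph $G'$. If $G'$ is a single vertex, a spanning tree of zero-length edges solves both problems.

Otherwise, start from $\mathcal P_0$ in $G'$. Given $\mathcal P_0,\dots,\mathcal P_i$, Lemma 5 supplies oracles for all $2^i$-cones, and Lemma 6 then produces $\mathcal P_{i+1}$. The partitions are stored explicitly, so there is no recursion and each scale takes $\tilde O(1)$ steps.

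After $O(\log n)$ scales, $2^i$ exceeds every distance. Lemma 5 now gives an $O(\log^6n)$-oracle for $G'$ that runs in $\tilde O(1)$ steps. Put $\delta=\varepsilon/5$.

**(a)** Corollary 4 gives a tree $T$ in $G'$ with
$$d_T(s,v)\le\frac{1+\delta}{1-\delta}\,d(s,v)\le(1+\varepsilon)\,d(s,v).$$
Add a spanning forest of the zero-length edges that includes any edges we added at $s$. This lifts $T$ to a spanning tree with the same distances.

**(b)** Apply Corollary 3 to the contracted demand with $\zeta=\delta/n$. If that demand is zero, take $f=0$ and $\varphi=0$. Contracting zero-length edges does not change the optimal cost of any demand. By tightness and (1),
$$(1-\delta)\operatorname{cost}(f)\le\langle Bf,\varphi\rangle\le(1+\delta)\|Bf\|\le(1+\delta)^2\|b\|.$$

View $f$ as a flow in $G$. Route the remainder $b-Bf$ on a minimum spanning tree of $G$, using subtree sums. Such a tree stretches each edge by a factor of at most $n$, so this costs at most $n\zeta\|b\|=\delta\|b\|$. The total cost is at most
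$$\Big(\frac{(1+\delta)^2}{1-\delta}+\delta\Big)\|b\|\le(1+5\delta)\|b\|=(1+\varepsilon)\|b\|.$$

Both parts take $\tilde O(\varepsilon^{-2})$ steps. ∎

## 7. Finite precision

Numbers of $O(\log n)$ bits suffice. All computed values are polynomially bounded; for the hyperbolic functions in $f^\varphi$ this follows from (ii) and (3), except on arcs whose flow is clipped to zero. On those arcs the evaluation can be capped at a polynomial value that already forces the clipping. Every value of $\sigma$ is at least $n^{-O(1)}$.

Lemma 6 only adds, scales and compares stored potentials, and its normalized weights can be stored as fractions. It can therefore be carried out exactly. Approximation is needed only inside Lemma 2, for $f^\varphi$ and for the oracle. Compute these on a grid of spacing $\mu=n^{-C}$, for a sufficiently large constant $C$.

* **The flow.** Approximate $f^\varphi$ from below by a nonnegative vector. Its support can only shrink, so tightness is preserved. The residual changes by at most $\mu n^{O(1)}\le\sigma/8$ in norm.
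* **The oracle.** The output of Lemma 5 has slopes at most $\frac34$ for *any* choice of signs, so it remains $1$-Lipschitz after rounding. A sign can be wrong only when $|\langle\rho,q\rangle|\le\mu n^{O(1)}$. Thus the oracle guarantee and the stopping test each have additive error at most $\mu n^{O(1)}\le\sigma/(16\alpha)$.

With these errors, every update still has $\theta'\le-\sigma/(16\alpha)$, so the iteration bound at most doubles. On termination the residual is at most $\sigma/4+\sigma/8+\sigma/8=\sigma/2$, as Lemma 2 claims. The updates $\varphi+\gamma\psi$ are performed exactly and the analysis applies to the stored potential, so errors do not accumulate.
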